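\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The full range for stability outside a compact set]{Stability outside a compact set for anisotropic quasilinear equations with negative exponent or exponential nonlinearity: the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_p^H$ be the Finsler $p$-Laplacian of a uniformly convex norm. For all $p>1$, $N\ge2$ and $q>0$ we determine whether the equations $\Delta_p^Hu=u^{-q}$ and $-\Delta_p^Hu=e^u$ have entire solutions that are stable, of finite Morse index, or stable outside a compact set. For $p>\frac32$ there are explicit numbers $N_-<N_+$ such that stable solutions exist exactly when $N\ge N_+$, and solutions of the other two kinds exist exactly when $N\notin(N_-,N_+)$. For $1<p\le\frac32$ stable solutions exist in every dimension. Solutions are weak when $p\ge2$ and of class $C^1$ when $p<2$. This extends a theorem of Huynh and Le, who treated $2\le p\le N$, and answers their question about the sharp exponent for $N<p$. We also prove a universal interior estimate for stable solutions when $p>\frac32$ and $N<N_+$, and we classify the solutions of the exponential equation that are stable outside a compact set when $N<p$.
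\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equations
\begin{equation}\label{eq:sing}
\Delta_p^Hu=u^{-q},\qquad u>0\qquad\text{in }\R^N,
\end{equation}
and
\begin{equation}\label{eq:exp}
-\Delta_p^Hu=e^u\qquad\text{in }\R^N,
\end{equation}
where $N\ge2$, $p>1$, $q>0$, and $\Delta_p^Hu=\dv\A(\nabla u)$ with $\A=\nabla(H^p/p)$. The following hypothesis is in force throughout.
\begin{enumerate}[label=(H)]
\item $H\in C^2(\R^N\setminus\{0\})$ is a norm with uniformly convex unit ball.
\end{enumerate}
The dual norm is denoted by $H_0$. We attach to each equation the parameters
\[
(\tau,\ell):=\Big(\frac p{q+p-1},\frac{pq}{q+p-1}\Big)\ \text{ for \eqref{eq:sing}},\qquad(\tau,\ell):=(0,p)\ \text{ for \eqref{eq:exp}},
\]
and the two critical dimensions
\begin{equation}\label{eq:Npm}
N_\pm:=1+\frac{(\sqrt{p\ell}\pm1)^2}{p-1}.
\end{equation}
For \eqref{eq:exp} these are $N_-=p$ and $N_+=\frac{p(p+3)}{p-1}$.

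By a \emph{solution} in an open set $\Omega$ we mean a distributional solution $u\in W^{1,p}_{\rm loc}(\Omega)$, positive a.e.\ in the case of \eqref{eq:sing}, whose right-hand side is locally integrable. When $p<2$ we require the right-hand side to be locally bounded, as is usual in the stability theory of singular equations \cite{CMS22}. In that case $u\in C^1(\Omega)$ and $\nabla u\ne0$ a.e., by Lemma~\ref{lem:local} below. Put $\M(\xi):=D\A(\xi)$ for $\xi\ne0$. We let $\M(0)=0$ if $p\ne2$, and we let $\M(0)$ be any fixed symmetric positive semidefinite matrix if $p=2$. Write both equations as $-\Delta_p^Hu=g(u)$ and set
\[
\mathcal Q_u(\varphi):=\int\langle\M(\nabla u)\nabla\varphi,\nabla\varphi\rangle-\int g'(u)\varphi^2 .
\]
For $p<2$ the first integral may be $+\infty$.

\begin{definition}
A solution $u$ is \emph{stable in} $\Omega$ if $\mathcal Q_u\ge0$ on $C^1_c(\Omega)$. An entire solution is \emph{stable} if this holds with $\Omega=\R^N$, and \emph{stable outside a compact set} if it holds with $\Omega=\R^N\setminus K$ for some compact $K$. It has \emph{finite Morse index} if the subspaces of $C^1_c(\R^N)$ on which $\mathcal Q_u$ is negative definite have bounded dimension.
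\end{definition}

Finite Morse index implies stability outside a compact set, since otherwise there would be infinitely many negative directions with disjoint supports.

For the Laplacian, the solutions of \eqref{eq:exp} that are stable, or stable outside a compact set, were studied by Farina \cite{Far07} and by Dancer and Farina \cite{DF09}. The corresponding results for \eqref{eq:sing} are due to Du and Guo \cite{DG09} and to D\'avila and Ye \cite{DY13}. Farina's integral method was carried over to $p>2$ by Damascelli, Farina, Sciunzi, and Valdinoci \cite{DFSV09}. It was applied to \eqref{eq:exp} by Le \cite{Le16} and to \eqref{eq:sing} by Guo and Mei \cite{GM16}. Fazly and Li \cite{FL21} considered \eqref{eq:exp} for anisotropic $H$ and $p=2$.

The closest work is that of Huynh and Le \cite{HL26}. For $2\le p\le N$ and $N_-<N<N_+$ they proved that neither equation has a solution that is stable outside a compact set, and they showed by examples that this range is sharp. For $N=p$ they identified the solutions of \eqref{eq:exp} that are stable outside a compact set with the finite-mass solutions of \cite{Esp18,CL24}. A related theorem for the Lane--Emden equation, also with $2\le p<N$, is in \cite{Le26}.

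Two ranges of parameters were left. The first is $N<p$. Here \cite{HL26} excludes stable solutions of \eqref{eq:exp}, and stable solutions of \eqref{eq:sing} for $q>\frac{(p-2)^2}4$, and leaves open whether the latter bound is sharp. Solutions that are stable only outside a compact set are not treated there when $N<p$. The second range is $p<2$, where we know of no Liouville theorem for stable solutions of either equation. On bounded domains, the extremal solution for $e^u$ is bounded for every $p>1$ when $N<\frac{p(p+3)}{p-1}$ \cite{GPP94}, but the interior estimates of Cabr\'e, Miraglio, and Sanch\'on \cite{CMS22}, which hold for general nonlinearities, require $N<5p$ when $p<2$. Our main result covers both ranges.

\begin{theorem}\label{thm:main}
Assume $(H)$, let $N\ge2$, $p>1$ and $q>0$, and consider either \eqref{eq:sing} or \eqref{eq:exp}.
\begin{enumerate}[label=(\alph*)]
\item If $p>\frac32$, the equation has a stable solution if and only if $N\ge N_+$.
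\item If $p>\frac32$, the following are equivalent: the equation has a solution that is stable outside a compact set; it has a solution of finite Morse index; $N\le N_-$ or $N\ge N_+$.
\item If $1<p\le\frac32$, the equation has a stable solution.
\end{enumerate}
Whenever existence is asserted, the solution can be taken in $C^1(\R^N)$.
\end{theorem}

To express this in terms of $q$, put $k:=\sqrt{(N-1)(p-1)}$. Then $N_-<N<N_+$ is equivalent to $|k-1|<\sqrt{p\ell}<k+1$. For $2\le p\le N$ this is the condition $q>q_c(N,p)$ of \cite{HL26}. For $2\le N<p$ there are two critical exponents,
\[
q_1:=\frac{(p-1)(k-1)^2}{p^2-(k-1)^2}\qquad\text{and}\qquad q_2:=\frac{(p-1)(k+1)^2}{p^2-(k+1)^2}.
\]
Equation \eqref{eq:sing} has a stable solution exactly when $q\le q_1$, and a solution of finite Morse index exactly when $q\le q_1$ or $q\ge q_2$. Since $q_1<\frac{(p-2)^2}4$, the bound in \cite{HL26} is not sharp for any $N<p$. For instance, if $N=2$ and $p=5$, then $q_1=\frac16$ while $\frac{(p-2)^2}4=\frac94$.

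Part (c) shows that the restriction $p>\frac32$ belongs to the problem and not to the method. The examples depend on one variable. For $p\le\frac32$ the weight $|\nabla u|^{p-2}$ is not integrable across their critical hyperplane, and this forces every test function of finite energy to vanish there.

The nonexistence statements rest on a local estimate.

\begin{theorem}\label{thm:universal}
Assume $(H)$, $p>\frac32$ and $N<N_+$. There is $c>0$, depending only on $N$, $p$, $\ell$ and $H$, with the following property. If $u$ is a solution of \eqref{eq:sing}, respectively \eqref{eq:exp}, that is stable in $B_R(x_0)$, then $u\in C^1(B_R(x_0))$ and
\[
u(x_0)\ge cR^\tau,\qquad\text{respectively}\qquad e^{u(x_0)}\le c^{-1}R^{-p}.
\]
\end{theorem}

The proof tests the stability inequality with a power of the solution, as in \cite{Far07,DFSV09,HL26}, and two obstacles appear in the terms produced by the cutoff function. When $N<p$, these terms may contain a positive power of $u$. We remove it by using test functions that vanish where $u$ is large. When $p<2$, they contain the singular weight $|\nabla u|^{p-2}$. Damascelli and Sciunzi \cite{DS04} showed that this weight is locally integrable for $p>\frac32$ when the right-hand side is positive; see \cite{CRS19} for anisotropic operators. Their constants depend on the solution. We apply a quantitative form of their argument on small balls adapted to the level sets of $u$, and obtain a bound that is \emph{linear} in the integral to be estimated (Proposition~\ref{prop:weight}). Such a bound can be absorbed.

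For \eqref{eq:exp} the solutions in the range $N\le N_-$ can be described completely. The case $N=p$ is \cite[Theorem~3]{HL26}, and the remaining case is the following.

\begin{theorem}\label{thm:class}
Assume $(H)$ and $2\le N<p$. Let $U$ be the solution of $-(r^{N-1}|U'|^{p-2}U')'=r^{N-1}e^U$ with $U(0)=U'(0)=0$. A solution of \eqref{eq:exp} is stable outside a compact set if and only if
\[
u(x)=U\big(\lambda H_0(x-x_0)\big)+p\log\lambda\qquad\text{for some }\lambda>0,\ x_0\in\R^N .
\]
All these solutions have finite Morse index.
\end{theorem}

Here we combine the Wulff inequality with a Pohozaev identity. This method goes back to Lions \cite{Lio81}. It was developed for $p\ge N$ in balls by Serra \cite{Ser13} and by Dipierro, Poggesi, and Valdinoci \cite{DPV22}, and it was used for $p=N$ in the whole space in \cite{Esp18,CL24}. For $p>N$ the quantities to be compared are unbounded, so we must first expand $u$ at infinity up to $o(1)$.

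We do not consider solutions with locally unbounded right-hand side when $p<2$, and we do not classify the solutions of \eqref{eq:sing} when $N\le N_-$.

In Section~\ref{sec:prelim} we put both equations in a common form and recall some local estimates. Theorem~\ref{thm:universal} is proved in Section~\ref{sec:integral}. Sections~\ref{sec:exterior} and~\ref{sec:outside} give the nonexistence statements of Theorem~\ref{thm:main}, Section~\ref{sec:class} the classification, and Section~\ref{sec:sharp} the examples. The letters $c$ and $C$ denote positive constants whose values may vary, and $p'=\frac p{p-1}$.

\section{Preliminaries}\label{sec:prelim}

The field $\A$ is odd, strictly monotone, and homogeneous of degree $p-1$. By $(H)$, for $\xi\ne0$,
\begin{equation}\label{eq:M}
\langle\A(\xi),\xi\rangle=H(\xi)^p,\qquad\M(\xi)\xi=(p-1)\A(\xi),\qquad c|\xi|^{p-2}I\le\M(\xi)\le C|\xi|^{p-2}I .
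\end{equation}
Moreover $H(\nabla H_0)=1$ and $\A(\nabla H_0(x))=x/H_0(x)$; see \cite{CFV14}. Hence, for functions $\phi,W,G$ of $r=H_0(x)$ with $\phi'>0$,
\begin{equation}\label{eq:radial}
\A(\nabla\phi)=(\phi')^{p-1}\frac xr,\qquad\M(\nabla\phi)\nabla W=(p-1)(\phi')^{p-2}W'\frac xr,\qquad\dv\Big(G\frac xr\Big)=r^{1-N}(r^{N-1}G)'.
\end{equation}
Strict monotonicity gives the comparison principle: if $v_1,v_2\in C^1(\overline\omega)$ satisfy $\Delta_p^Hv_1\ge\Delta_p^Hv_2$ in a bounded domain $\omega$ and $v_1\le v_2$ on $\partial\omega$, then $v_1\le v_2$ in $\omega$.

In both equations $\ell+(p-1)\tau=p$ and $0<\ell\le p$. Let $\Phi(t):=t^\tau/\tau$ if $\tau>0$ and $\Phi(t):=\log t$ if $\tau=0$, so that $\Phi'(t)=t^{\tau-1}$. The substitutions $u=\tau^{q/(q+p-1)}v$ in \eqref{eq:sing} and $u=(p-1)\log p-pv$ in \eqref{eq:exp} lead to the single equation
\begin{equation}\label{eq:v}
\Delta_p^Hv=f,\qquad\text{where}\quad v=\Phi(\rho),\quad f=\rho^{-\ell},\quad\rho>0 .
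\end{equation}
Up to a positive factor, $\mathcal Q_u$ becomes
\[
\mathcal Q_v(\varphi)=\int\langle\M(\nabla v)\nabla\varphi,\nabla\varphi\rangle-\ell\int\rho^{-\ell-\tau}\varphi^2 .
\]
From now on we work with \eqref{eq:v}, and we write $h:=H(\nabla v)$ and $V:=\A(\nabla v)$. The equation and stability are preserved by the \emph{rescaling}
\[
\rho\mapsto r^{-1}\rho(x_0+r\,\cdot),\qquad\text{under which}\qquad\nabla v\mapsto r^{1-\tau}\nabla v(x_0+r\,\cdot).
\]
The estimate in Theorem~\ref{thm:universal} reads $\rho(x_0)\ge cR$.

The numbers $\sigma_\pm:=N_\pm-\ell=\tau+\frac2{p-1}(\ell\pm\sqrt{p\ell})$ are the roots of
\begin{equation}\label{eq:roots}
(p-1)(\sigma-\tau)^2=4\ell\sigma .
\end{equation}
They satisfy $0\le\sigma_-\le\tau<\sigma_+$. Also $\sigma_+\ge\frac{4\ell}{p-1}$, so that $N_+>p'\ell$.

\begin{lemma}\label{lem:local}
Let $\omega'\Subset\omega$ be bounded domains, let $s>\max\{1,\frac Np\}$, and let $w\in W^{1,p}_{\rm loc}(\omega)$ solve $\Delta_p^Hw=F\in L^s(\omega)$. Then $w$ is continuous, and the following hold with $C=C(N,p,s,H,\omega',\omega)$.
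\begin{enumerate}[label=(\roman*)]
\item $\sup_{\omega'}w^+\le C\big(\|w^+\|_{L^p(\omega)}+\|F\|_{L^s(\omega)}^{1/(p-1)}\big)$.
\item If $w\ge0$, then $\sup_{\omega'}w\le C\big(\inf_{\omega'}w+\|F\|_{L^s(\omega)}^{1/(p-1)}\big)$.
\item If $F$ is bounded, then $w\in C^1(\omega)$ and $\sup_{\omega'}|\nabla w|\le C\big(\|w\|_{L^\infty(\omega)}+\|F\|_{L^\infty(\omega)}^{1/(p-1)}\big)$.
\item If $F$ is bounded, then $\A(\nabla w)\in W^{1,2}_{\rm loc}(\omega)$, $F=0$ a.e.\ on $\{\nabla w=0\}$, and
\[
\|D(\A(\nabla w))\|_{L^2(\omega')}\le C\big(\|\A(\nabla w)\|_{L^1(\omega)}+\|F\|_{L^2(\omega)}\big).
\]
\end{enumerate}
\end{lemma}

Parts (i) and (ii) are due to Serrin and Trudinger \cite{Ser64,Tru67}, and (iii) to DiBenedetto and Tolksdorf \cite{DiB83,Tol84}. Part (iv) is due to Antonini, Ciraolo, and Farina \cite[Theorem~1.1 and Proposition~1.6]{ACF23}.

\begin{lemma}\label{lem:small}
Let $d>\max\{N,\ell\}$. There is $\varepsilon_0>0$ such that every solution in $B_1$ with $\int_{B_1}\rho^{-d}\le\varepsilon_0$ satisfies $\rho\ge2$ in $B_{1/2}$.
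\end{lemma}

\begin{proof}
The function $w=\Phi(3)-v$ solves $\Delta_p^Hw=-f$, and $w^+\le C\log^+(3/\rho)\le C\rho^{-d/p}$. Since $s=d/\ell>\max\{1,\frac Np\}$, Lemma~\ref{lem:local}(i) gives $\sup_{B_{1/2}}w\le C(\varepsilon_0^{1/p}+\varepsilon_0^{1/(s(p-1))})$. This is less than $\Phi(3)-\Phi(2)$ when $\varepsilon_0$ is small.
\end{proof}

Finally, for each $N\ge1$ the integral equation
\begin{equation}\label{eq:phi}
\phi(r)=\Phi(1)+\int_0^r\Big(s^{1-N}\int_0^st^{N-1}\rho(t)^{-\ell}\,dt\Big)^{\frac1{p-1}}ds,\qquad\phi=\Phi(\rho),
\end{equation}
has a unique continuous solution near $r=0$, by the contraction principle. It extends to $[0,\infty)$ because $\rho\ge1$. It is smooth with $\phi'>0$ for $r>0$, and $\phi'(r)^{p-1}\sim r/N$ as $r\to0$. By \eqref{eq:radial}, $\phi(H_0(x))$ is an entire $C^1$ solution of \eqref{eq:v}, which we call the \emph{radial solution}.

\section{Integral estimates}\label{sec:integral}

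We begin with the weight $|\nabla v|^{p-2}$ for $\frac32<p<2$. Stability plays no role in the next two statements. The first is a quantitative form of an argument from \cite{DS04}.

\begin{lemma}\label{lem:DS}
Let $\frac32<p<2$ and let $v$ be a solution in $B_2$. For every $\mu>0$,
\[
\int_{B_1\cap\{f\ge\mu\}}|\nabla v|^{p-2}\le|B_1|+C\mu^{-2}K,\qquad K:=\|\nabla f\|_{L^1(B_2)}+\|f\|_{L^2(B_2)}+\|\nabla v\|_{L^p(B_2)}^{p-1}.
\]
In particular, $|\nabla v|^{p-2}$ is locally integrable for every solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(iv), $\|DV\|_{L^2(B_{3/2})}\le CK$ and $\nabla v\neq0$ a.e. The map $\A^{-1}$ is of class $C^1$ away from the origin and homogeneous of degree $\frac1{p-1}>1$, so it belongs to $C^1(\R^N)$. Hence $v_k:=\partial_kv\in W^{1,2}_{\rm loc}$, and $\nabla v_k=\M(\nabla v)^{-1}\partial_kV$ a.e. By \eqref{eq:M},
\[
\langle\partial_kV,\nabla v_k\rangle\ge c|\nabla v|^{2-p}|\partial_kV|^2 .
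\]
Let $\zeta\in C^1_c(B_{3/2})$ be a cutoff function equal to $1$ on $B_1$. For $t>0$ we test $\dv\partial_kV=\partial_kf$ with $\zeta\max\{-t,\min\{v_k,t\}\}$ and find
\[
\int_{\{|v_k|<t\}}\langle\partial_kV,\nabla v_k\rangle\zeta\le t\int\big(|\partial_kV||\nabla\zeta|+|\partial_kf|\zeta\big)\le CtK .
\]
Let $D_t:=B_1\cap\{f\ge\mu\}\cap\{t/2\le|\nabla v|<t\}$. On this set $|v_k|<t$ for all $k$, and $N|DV|^2\ge(\dv V)^2\ge\mu^2$. Summing over $k$, we get $\mu^2t^{2-p}|D_t|\le CtK$. Therefore
\[
\int_{D_t}|\nabla v|^{p-2}\le C\mu^{-2}Kt^{2p-3}.
\]
Since $2p-3>0$, these bounds can be summed over $t=2^{-j}$, $j\ge0$. Where $|\nabla v|\ge1$ the weight is at most $1$.
\end{proof}

\begin{proposition}\label{prop:weight}
Let $\frac32<p<2$, $d>N$, $d\ge p'\ell$, and $\sigma:=d-\ell$. If $R>0$ and $v$ is a solution in $B_{R+8}$, then
\[
\int_{B_R\cap\{\rho<1\}}\rho^{\tau-\sigma}|\nabla v|^{p-2}\le C\int_{B_{R+8}}\rho^{-d},
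\]
where $C$ does not depend on $v$ or $R$.
\end{proposition}

\begin{proof}
\textit{Step 1: one ball.} Let $v$ be a solution in $B_8$ with $\rho(0)\le1$ and $E:=\int_{B_8}\rho^{-d}<\infty$. We claim that
\begin{equation}\label{eq:oneball}
\int_{B_1\cap\{\rho\le1\}}|\nabla v|^{p-2}\le CE .
\end{equation}
By Lemma~\ref{lem:small}, $E>\varepsilon_0$. Thus constants, and powers $E^a$ with $0<a\le1$, are bounded by $CE$. In view of Lemma~\ref{lem:DS} with $\mu=1$, it suffices to prove $K\le CE$.

With $s=d/\ell\ge p'>2$ we have $\|f\|_{L^s(B_8)}=E^{1/s}\le CE^{1/p'}$. This bounds $\|f\|_{L^2(B_2)}$. Since $(\Phi(1)-v)^+\le C\rho^{-d/p}$, Lemma~\ref{lem:local}(i) gives $v\ge-C_1E^{1/p}$ in $B_6$. We apply Lemma~\ref{lem:local}(ii) to $v+C_1E^{1/p}$ and use $v(0)\le\Phi(1)$, obtaining $|v|\le CE^{1/p}$ in $B_4$. Let $\zeta\in C^1_c(B_4)$ be a cutoff function equal to $1$ on $B_2$. Testing \eqref{eq:v} with $v\zeta^p$ gives
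\[
\int_{B_2}|\nabla v|^p\le C\sup_{B_4}|v|^p+C\sup_{B_4}|v|\int_{B_4}f\le CE .
\]

It remains to bound $\nabla f$. Put $J:=\rho^{-\sigma-\tau}h^p=\rho^{-d}H(\nabla\rho)^p$, and note that $\rho^{-\sigma}h^{p-1}=J^{1/p'}\rho^{(p-d)/p}$. Testing \eqref{eq:v} with $\rho^{-\sigma}\zeta^p$ and using Young's inequality, we get
\[
\int_{B_2}J\le C\int_{B_4}(\rho^{-d}+\rho^{p-d})\le CE,
\]
because $d>2>p$. Now $|\nabla f|=\ell\rho^{-\ell-\tau}|\nabla v|=\ell\rho^{-\ell-1}|\nabla\rho|$. Where $\rho\ge1$ this is at most $C(1+|\nabla v|^p)$. Where $\rho<1$ it is at most $C(\rho^{-d}+J)$, since $d>\max\{2,2\ell\}\ge\ell+1$. Hence $\|\nabla f\|_{L^1(B_2)}\le CE$, and \eqref{eq:oneball} follows.

\medskip\noindent\textit{Step 2: covering.} Let $r=2^{-j}$, $j\ge0$, and $S_r:=B_R\cap\{r/2<\rho\le r\}$. Choose a maximal $r$-separated set of points $x_i\in S_r$. The balls $B_r(x_i)$ cover $S_r$, and the balls $B_{8r}(x_i)\subset B_{R+8}$ have overlap bounded in terms of $N$. Since $\rho(x_i)\le r$, the rescaled form of \eqref{eq:oneball} is
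\[
\int_{B_r(x_i)\cap S_r}|\nabla v|^{p-2}\le Cr^{(\tau-1)(p-2)+d}\int_{B_{8r}(x_i)}\rho^{-d}.
\]
Because $\ell+(p-1)\tau=p$, we have $\tau-\sigma+(\tau-1)(p-2)+d=2$. Summation over $i$ therefore gives
\[
\int_{S_r}\rho^{\tau-\sigma}|\nabla v|^{p-2}\le Cr^2\int_{B_{R+8}}\rho^{-d},
\]
and we conclude by summing over $j$.
\end{proof}

We now use stability. For $d\in(N_-,N_+)$ put
\begin{equation}\label{eq:theta}
\sigma:=d-\ell>0,\qquad\gamma:=\frac{\sigma-\tau}2,\qquad\vartheta:=\frac{(p-1)\gamma^2}{\ell\sigma}.
\end{equation}
By \eqref{eq:roots}, $\vartheta<1$. In what follows $a$ and $b$ are functions of $v$, and primes denote derivatives with respect to $v$. The model pair is $a=\rho^{-\gamma}$, $b=\rho^{-\sigma}$, for which $a'=-\gamma\rho^{-\gamma-\tau}$ and $b'=-\sigma\rho^{-\sigma-\tau}$.

\begin{lemma}\label{lem:test}
Let $p>\frac32$ and let $v$ be a solution that is stable in $\Omega$. Let $a,b$ be Lipschitz and piecewise $C^1$, with $b\ge0$, $b'\le0$ and $\sigma a'^2=\gamma^2|b'|$. For $\eta>0$ and $0\le\psi\in C^1_c(\Omega)$,
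\begin{align}
\int\rho^{-\ell-\tau}a^2\psi^2&\le(\vartheta+\eta)\int|b'|h^p\psi^2+C_\eta\int a^2h^{p-2}|\nabla\psi|^2<\infty,\label{eq:S}\\
\int|b'|h^p\psi^2&\le\int\rho^{-\ell}b\psi^2+C\int bh^{p-1}\psi|\nabla\psi|.\label{eq:E}
\end{align}
Here $h^{p-2}=1$ if $p=2$, and the constants do not depend on $v,a,b,\psi$.
\end{lemma}

\begin{proof}
We first check that $\mathcal Q_v(a\psi)\ge0$. If $p\ge2$, then $a\psi\in W^{1,p}$ and $|\M(\nabla v)|\in L^{p/(p-2)}_{\rm loc}$. If $p<2$, then $a\psi$ is Lipschitz and $|\M(\nabla v)|\in L^1_{\rm loc}$ by Lemma~\ref{lem:DS}. In both cases the first integral in $\mathcal Q_v$ is finite and converges under mollification, and Fatou's lemma applies to the second. Now $\nabla(a\psi)=a'\psi\nabla v+a\nabla\psi$ and $\langle\M(\nabla v)\nabla v,\nabla v\rangle=(p-1)h^p$. The Cauchy--Schwarz inequality for $\M(\nabla v)$ gives \eqref{eq:S}. For \eqref{eq:E}, test \eqref{eq:v} with the bounded function $\min\{b,k\}\psi^2\in W^{1,p}$ and let $k\to\infty$.
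\end{proof}

\begin{proposition}\label{prop:est}
Let $p>\frac32$ and $\max\{N,\ell+\tau,p'\ell\}<d<N_+$. There is $C$ such that $\int_{B_{1/4}}\rho^{-d}\le C$ for every solution that is stable in $B_1$.
\end{proposition}

\begin{proof}
Since $d>\ell+\tau\ge N_-$, we may use \eqref{eq:theta}, and $\gamma>0$.

\medskip\noindent\textit{Step 1: truncation.} For small $\rho$ we use the tangent-line truncation of \cite[Section~3]{HL26}. Given $\varepsilon\in(0,1)$, let $\hat a=\rho^{-\gamma}$ and $\hat b=\rho^{-\sigma}$ for $v\ge\Phi(\varepsilon)$. For $v<\Phi(\varepsilon)$ let
\[
\hat a=\varepsilon^{-\gamma}(1+\gamma y),\qquad\hat b=\varepsilon^{-\sigma}(1+\sigma y),\qquad y:=\varepsilon^{-\tau}(\Phi(\varepsilon)-v).
\]
These functions are Lipschitz and of class $C^1$, and $\sigma\hat a'^2=\gamma^2|\hat b'|$. Put $F:=\rho^{-\ell-\tau}\hat a^2$. On $\{\rho<\varepsilon\}$ we have
\[
\rho^\tau=\varepsilon^\tau(1-\tau y),\qquad(1-\tau y)(1+\sigma y)\le(1+\gamma y)^2,\qquad y\le\log(\varepsilon/\rho).
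\]
Consequently
\begin{equation}\label{eq:F}
\rho^{-\ell}\hat b\le F\ \text{ everywhere},\qquad F=\rho^{-d}\ \text{ on }\{\rho\ge\varepsilon\},\qquad F\ge\varepsilon^{-d}e^{\ell y}\ \text{ on }\{\rho<\varepsilon\}.
\end{equation}

We apply Lemma~\ref{lem:test} with $a=(\hat a-1)^+$ and $b=(\hat b-1)^+$, which vanish outside $G:=\{\rho<1\}$. Fix $\eta>0$ with $\vartheta+\eta<1-\eta$, and let $\varepsilon^{-\gamma}>2/\eta$. If $\hat a\ge2/\eta$, then $a^2\ge(1-\eta)\hat a^2$. Otherwise $\rho\ge(\eta/2)^{1/\gamma}$ and $F\le C$. Thus $(1-\eta)F\le\rho^{-\ell-\tau}a^2+C$. Set
\[
\mathcal F:=\int_GF\psi^2,\qquad\mathcal J:=\int_G|\hat b'|h^p\psi^2,\qquad\mathcal E:=\int_G\big(\hat a^2h^{p-2}|\nabla\psi|^2+\hat bh^{p-1}\psi|\nabla\psi|\big).
\]
Both $\mathcal F$ and $\mathcal J$ are finite, by \eqref{eq:S} and the boundedness of $\hat b'$. Lemma~\ref{lem:test} and \eqref{eq:F} give
\[
(1-\eta)\mathcal F\le(\vartheta+\eta)\mathcal J+C\mathcal E+C\int\psi^2,\qquad\mathcal J\le\mathcal F+C\mathcal E .
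\]
Hence, with $C$ independent of $\varepsilon$ and $\psi$,
\begin{equation}\label{eq:FJ}
\mathcal F+\mathcal J\le C\mathcal E+C\int\psi^2 .
\end{equation}

\medskip\noindent\textit{Step 2: the case $p\ge2$.} Let $\psi=\zeta^m$, where $\zeta\in C^1_c(B_1)$ is a cutoff function equal to $1$ on $B_{1/4}$ and $m$ is large. By Young's inequality, for every $\delta>0$,
\[
\mathcal E\le\delta\mathcal J+C_\delta\int_G\Psi\zeta^{2m-p},\qquad\Psi:=\hat a^p|\hat b'|^{1-p/2}+\hat b^p|\hat b'|^{1-p}.
\]
We have $\Psi=C\rho^{p-d}$ on $\{\rho\ge\varepsilon\}$ and $\Psi\le C\varepsilon^{p-d}(1+y)^p$ on $\{\rho<\varepsilon\}$. By \eqref{eq:F}, it follows that $\Psi\le CF^\nu$ \emph{on $G$}, where $\nu:=\max\{\frac12,1-\frac pd\}<1$. The restriction to $G$ is what allows $d<p$. Choose $m$ with $2m-p\ge2m\nu$. A second use of Young's inequality gives $\mathcal E\le\delta(\mathcal F+\mathcal J)+C_\delta$, and \eqref{eq:FJ} yields $\mathcal F\le C$. We let $\varepsilon\to0$ by Fatou's lemma. Since $\rho^{-d}\le1$ outside $G$, the estimate follows.

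\medskip\noindent\textit{Step 3: the case $\frac32<p<2$.} Suppose first that $v$ is stable in $B_{4R}$, where $R\ge8$. Let $\psi\in C^1_c(B_{2R})$ satisfy $0\le\psi\le1$, $\psi=1$ on $B_R$, and $|\nabla\psi|\le2/R$. Take $\varepsilon<\inf_{B_{2R}}\rho$. Proposition~\ref{prop:weight} applies to the first term of $\mathcal E$, and Young's inequality to the second:
\[
\mathcal E\le CR^{-2}\int_{B_{4R}}\rho^{-d}+\delta\mathcal J+C_\delta R^{-p}\int_{G\cap B_{2R}}\rho^{p-d}.
\]
Since $\rho^{p-d}\le\rho^{-d}$ on $G$, \eqref{eq:FJ} gives $\int_{B_R}\rho^{-d}\le CR^{-p}\int_{B_{4R}}\rho^{-d}+CR^N$. After rescaling by $r/R$, this says that
\begin{equation}\label{eq:absorb}
r^{d-N}\int_{B_r(x)}\rho^{-d}\le CR^{-p}r^{d-N}\int_{B_{4r}(x)}\rho^{-d}+CR^d
\end{equation}
for every $R\ge8$, whenever $v$ is stable in $B_{4r}(x)$.

We finish with Simon's absorption argument \cite{Sim97}. Let $v$ be stable in $B_1$, and let $\Theta$ be the supremum of $r^{d-N}\int_{B_r(x)}\rho^{-d}$ over the balls with $B_{2r}(x)\subset B_{1/2}$. It is finite, because $\rho^{-d}$ is bounded in $B_{1/2}$. Each such $B_r(x)$ is covered by at most $C(N)$ balls $B_{r/8}(x_i)$ with $x_i\in B_r(x)$, and the balls $B_{r/2}(x_i)$ compete in the supremum. So \eqref{eq:absorb} gives $\Theta\le CR^{-p}\Theta+CR^d$. Fixing $R$ large, we obtain $\Theta\le C$.
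\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Since $N<N_+$, there is an exponent $d$ as in Proposition~\ref{prop:est}. If $v$ is stable in $B_1$, then $r^{d-N}\int_{B_r}\rho^{-d}\le Cr^{d-N}\le\varepsilon_0$ for a fixed small $r$. The rescaled form of Lemma~\ref{lem:small} gives $\rho\ge2r$ in $B_{r/2}$. By rescaling, a solution that is stable in $B_R(x_0)$ satisfies $\rho(x)\ge c\,(R-|x-x_0|)$ there. In particular $f$ is locally bounded, and $v\in C^1$ by Lemma~\ref{lem:local}(iii).
\end{proof}

\section{Exterior solutions}\label{sec:exterior}

The next lemma is a qualitative form of \cite[Theorem~1]{HL26}, valid for all $p>1$. The idea of using radial barriers with a fixed right-hand side and a free flux is taken from that paper.

\begin{lemma}\label{lem:barrier}
Let $p>1$ and $N>\ell$. No $C^1$ solution outside a ball satisfies $\rho(x)/|x|\to\infty$ as $|x|\to\infty$.
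\end{lemma}

\begin{proof}
Suppose that $v$ is such a solution. Choose $R_1$ so that $f\le(N-\ell)H_0^{-\ell}$ in $\{H_0\ge R_1\}$. For $t>0$ let
\[
Z_t(r):=\min_{\{H_0=R_1\}}v+\int_{R_1}^rs^{\tau-1}(1+ts^{\ell-N})^{\frac1{p-1}}\,ds .
\]
Then $r^{N-1}(Z_t')^{p-1}=r^{N-\ell}+t$, so $\Delta_p^HZ_t(H_0)=(N-\ell)H_0^{-\ell}\ge f$. Since $N>\ell$, we have $Z_t=O(r^\tau)$ if $\tau>0$, and $Z_t=\log r+O(1)$ if $\tau=0$. In both cases there is $L_t$ such that $Z_t(r)\le\Phi(L_tr)$ for large $r$. Hence $Z_t(H_0)\le v$ near infinity, and by comparison on large annuli this holds in all of $\{H_0\ge R_1\}$. But $Z_t(2R_1)\to\infty$ as $t\to\infty$, a contradiction.
\end{proof}

\section{Solutions stable outside a compact set}\label{sec:outside}

\begin{lemma}\label{lem:growth}
Let $p>\frac32$ and $N_-<N<N_+$. If $v$ is stable outside a compact set, then $v$ is of class $C^1$ outside that set and $\rho(x)/|x|\to\infty$ as $|x|\to\infty$.
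\end{lemma}

\begin{proof}
By Theorem~\ref{thm:universal}, $v$ is of class $C^1$ where it is stable, and $\rho(x)\ge c|x|$ for large $|x|$. Suppose that $\rho(x_j)\le CR_j$ for some points $x_j$ with $R_j:=|x_j|\to\infty$.

The rescaled solutions $\rho_j:=R_j^{-1}\rho(R_j\,\cdot)$ satisfy $\rho_j\ge c$ in $\{\frac18<|x|<8\}$, and $\rho_j\le C$ at a point of the unit sphere. The annulus is connected, so Lemma~\ref{lem:local}(ii), applied to $v_j-\Phi(c)$, gives $\rho_j\le C$ in $\{\frac14<|x|<4\}$. By Lemma~\ref{lem:local}(iii), $|\nabla v_j|\le C$ in $\{\frac12<|x|<3\}$. Using Lemma~\ref{lem:DS} on finitely many balls when $p<2$, we conclude that
\begin{equation}\label{eq:good}
c\le\rho_j\le C\ \text{ in }\{1<|x|<2\},\qquad\int_{\{1<|x|<2\}}\big(|\nabla v_j|^{p-2}+|\nabla v_j|^{p-1}\big)\le C .
\end{equation}

Take $d=N$ in \eqref{eq:theta}. Fix a large $R_0$, and let $\psi_j$ be a cutoff function that is supported in $B_{2R_j}\setminus B_{R_0}$ and equals $1$ on $B_{R_j}\setminus B_{2R_0}$. We choose it independent of $j$ in $B_{2R_0}$ and with $|\nabla\psi_j|\le C/R_j$ elsewhere. The functions $a=\rho^{-\gamma}$ and $b=\rho^{-\sigma}$ are Lipschitz on the range of $v$ over the support of $\psi_j$. Lemma~\ref{lem:test} with $\vartheta+\eta<1$ gives
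\[
\int\rho^{-N}\psi_j^2\le C\int\big(\rho^{-2\gamma}h^{p-2}|\nabla\psi_j|^2+\rho^{-\sigma}h^{p-1}|\nabla\psi_j|\big).
\]
The part of the right-hand side coming from $B_{2R_0}$ is finite and independent of $j$. Since $d=N$, the part coming from $B_{2R_j}\setminus B_{R_j}$ is invariant under the rescaling, so it is bounded by \eqref{eq:good}. Thus $\rho^{-N}$ is integrable outside $B_{2R_0}$. This is impossible, because \eqref{eq:good} also gives $\int_{B_{2R_j}\setminus B_{R_j}}\rho^{-N}\ge c$ for all large $j$.
\end{proof}

\begin{proof}[Proof of nonexistence in Theorem~\ref{thm:main}]
Let $p>\frac32$. If $N<N_+$ and $v$ is stable, Theorem~\ref{thm:universal} gives $\rho(0)\ge cR$ for every $R$, which is absurd. If $N_-<N<N_+$, then $N>\ell$. By Lemmas~\ref{lem:growth} and~\ref{lem:barrier}, no solution is stable outside a compact set, and so none has finite Morse index.
\end{proof}

\section{The case \texorpdfstring{$N<p$}{N<p}: classification}\label{sec:class}

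In this section $\tau=0$, $f=e^{-pv}$, $2\le N<p$, and $v$ is a solution that is stable outside a compact set. It is continuous by Morrey's embedding, hence of class $C^1$. Put
\[
\beta:=\frac{p-N}{p-1},\qquad\kappa:=|\{H_0<1\}|,\qquad M:=\int_{\R^N}f .
\]
By \eqref{eq:radial}, $\Delta_p^HH_0^\beta=0$ away from the origin. Theorem~\ref{thm:universal} gives $f\le C|x|^{-p}$ for large $|x|$, so $M<\infty$ and $v\to+\infty$ at infinity. Testing \eqref{eq:v} with $(t-v)^+$, we obtain
\begin{equation}\label{eq:energy}
\int_{\{v<t\}}h^p=\int f\,(t-v)^+\qquad(t\in\R).
\end{equation}
For a function $w$ we denote by $\overline w(r)$ and $\underline w(r)$ its maximum and minimum on $\{H_0=r\}$. We fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and we set $\chi_r:=\chi(H_0/r)$.

\begin{lemma}\label{lem:expansion}
There are $A>0$ and $D\in\R$ such that $v=AH_0^\beta+D+o(1)$ at infinity. Moreover,
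\begin{equation}\label{eq:identities}
M=N\kappa(A\beta)^{p-1}\qquad\text{and}\qquad\int_{\R^N}fv=MD+\frac{NM}{p-N}.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: growth.} Let $|x|$ be large and $t=v(x)$. By \eqref{eq:energy} and Morrey's inequality for $(t-v)^+$, we have $t-v(0)\le C|x|^{1-N/p}(Mt+C)^{1/p}$. Thus $v(x)\le C|x|^\beta$.

On a fixed annulus, the functions $v(r\,\cdot)$ are large and their right-hand sides $r^pf(r\,\cdot)$ are bounded. Lemma~\ref{lem:local}(ii) and (iii) therefore give $|\nabla v|\le C\underline v(r)/r$ on $\{r\le H_0\le2r\}$ for large $r$. Testing \eqref{eq:v} with $\chi_r$, we get $M/2\le Cr^{N-1}(\underline v(r)/r)^{p-1}$. Hence, for large $r=H_0(x)$,
\begin{equation}\label{eq:growth}
cr^\beta\le v\le Cr^\beta,\qquad|\nabla v|\le Cr^{\beta-1},\qquad f\le e^{-c_0r^\beta}.
\end{equation}

\medskip\noindent\textit{Step 2: the expansion.} Since $\Delta_p^Hv\ge0$, comparison with the functions $c_1+c_2H_0^\beta$ on annuli shows that $\overline v$ is a convex function of $r^\beta$. By \eqref{eq:growth}, $r^{-\beta}\overline v(r)$ tends to a limit $A\in(0,\infty)$. Put $w:=v-AH_0^\beta$. Then $\overline w$ is nonincreasing and $\overline w(r)=o(r^\beta)$. Away from the origin,
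\[
\dv(\mathcal B\nabla w)=f,\qquad\mathcal B:=\int_0^1\M\big(A\nabla H_0^\beta+s\nabla w\big)\,ds .
\]
By \eqref{eq:M} and \eqref{eq:growth}, the eigenvalues of $\mathcal B$ are comparable to $H_0^{(\beta-1)(p-2)}$ near infinity. We apply the linear Harnack inequality to $\overline w(r)-w\ge0$ in $\{r<H_0<3r\}$. As $f$ decays faster than any power, this gives
\begin{equation}\label{eq:harn}
\overline w(r)-\underline w(2r)\le C\big(\overline w(r)-\overline w(2r)+r^{-1}\big).
\end{equation}
In particular $\underline w(r)=o(r^\beta)$.

Let $t_*:=(A\beta)^{p-1}$ and $k(r):=\int_r^\infty s^{N-1}e^{-c_0s^\beta}ds$. Fix a large $R_1$ with $k(R_1)<t_*/2$. For $t\in(t_*/2,t_*)$ define
\[
Z_t(r):=\underline v(R_1)+\int_{R_1}^rs^{\beta-1}(t-k(s))^{\frac1{p-1}}\,ds .
\]
Then $\Delta_p^HZ_t(H_0)=e^{-c_0H_0^\beta}\ge f$. Also $Z_t(H_0)\le v$ near infinity, because $t<t_*$ and $\underline w=o(r^\beta)$. By comparison, $Z_t(H_0)\le v$ in $\{H_0\ge R_1\}$. Letting $t\to t_*$, we find that $w$ is bounded below. Hence $\overline w$ decreases to a finite limit $D$, and \eqref{eq:harn} shows that $w\to D$. The Caccioppoli inequality for $w-D$ then gives
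\begin{equation}\label{eq:error}
r^{-N}\int_{\{r<H_0<2r\}}\big(r|\nabla w|+|w-D|\big)\to0\qquad\text{as }r\to\infty .
\end{equation}

\medskip\noindent\textit{Step 3: the identities.} Let $v_0:=AH_0^\beta+D$ and $V_0:=\A(\nabla v_0)=t_*H_0^{-N}x$. Then $-\int\langle V_0,\nabla\chi_r\rangle=N\kappa t_*$, and $|V-V_0|\le CH_0^{2-N-\beta}|\nabla w|$ near infinity. Testing \eqref{eq:v} with $\chi_r$ and using \eqref{eq:error}, we get $M=N\kappa t_*$.

With $f$ regarded as fixed, $v$ is a $C^1$ minimizer of the convex functional $\int(H(\nabla\cdot)^p/p+f\,\cdot)$ under compactly supported perturbations. Inner variations give $\dv(\partial_kv\,V-h^pe_k/p)=f\partial_kv$ in the sense of distributions. Together with $\dv(vV)=fv+h^p$, this yields
\[
\dv T=f\Big(\langle x,\nabla v\rangle-\frac{p-N}pv\Big),\qquad T:=\Big(\langle x,\nabla v\rangle-\frac{p-N}pv\Big)V-\frac{h^p}p\,x .
\]
The same field formed with $v_0$ is $T_0=-\frac{p-N}pDV_0$, and by \eqref{eq:growth}
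\[
|T-T_0|\le CH_0^{1-N}\big(H_0|\nabla w|+|w-D|\big).
\]
We test with $\chi_r$, let $r\to\infty$, and use $\int f\langle x,\nabla v\rangle=-\frac1p\int\langle x,\nabla f\rangle=\frac NpM$. The result is
\[
\frac NpM-\frac{p-N}p\int fv=-\frac{p-N}pDM,
\]
which is the second identity in \eqref{eq:identities}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The functions in the statement correspond to the rescalings of the radial solution. They have finite Morse index by Proposition~\ref{prop:radial} below. Conversely, let $v$ be stable outside a compact set, and let $t_0:=\min v$. For $t\ge t_0$ put
\[
\mu(t):=|\{v<t\}|,\qquad I(t):=\int_{\{v<t\}}f .
\]
The critical set of $v$ is null by Lemma~\ref{lem:local}(iv). So, by the coarea formula, $\mu$ and $I$ are locally absolutely continuous, and $I'=e^{-pt}\mu'$. Let $d\nu_t:=|\nabla v|^{-1}d\mathcal H^{N-1}$ on $\{v=t\}$. For a.e.\ $t$ we have $\mu'=\int d\nu_t$, and $I=\int h^p\,d\nu_t$ by \eqref{eq:energy}. Moreover $\int h\,d\nu_t$ is the anisotropic perimeter of $\{v<t\}$. The Wulff inequality \cite{FM91} and H\"older's inequality give
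\begin{equation}\label{eq:wulff}
N\kappa^{1/N}\mu^{1-1/N}\le\int h\,d\nu_t\le I^{1/p}(\mu')^{1/p'} .
\end{equation}
Thus $I^{1/(p-1)}\mu'\mu^{\beta/N-1}\ge c_*:=(N\kappa^{1/N})^{p'}$. The function $K:=I^{p'}\mu^{\beta/N}$, which is the one used in \cite{Ser13}, therefore satisfies
\begin{equation}\label{eq:K}
K'=I^{\frac1{p-1}}\mu'\mu^{\frac\beta N-1}\Big(p'e^{-pt}\mu+\frac\beta NI\Big)\ge c_*\Big(p'e^{-pt}\mu+\frac\beta NI\Big)\qquad\text{a.e.}
\end{equation}

We integrate both sides from $t_0$ to $t$ and let $t\to\infty$. By Fubini's theorem, $\int_{t_0}^\infty e^{-ps}\mu\,ds=M/p$ and $\int_{t_0}^tI\,ds=Mt-\int fv+o(1)$. By \eqref{eq:identities}, the integral of the right-hand side of \eqref{eq:K} is
\[
c_*\Big(\frac M{p-1}+\frac\beta NM(t-D)-\frac{\beta M}{p-N}\Big)+o(1)=c_*\frac\beta NM(t-D)+o(1).
\]
The integral of the left-hand side is $K(t)$. By Lemma~\ref{lem:expansion}, $\mu^{\beta/N}=\kappa^{\beta/N}(t-D)/A+o(1)$, and $M-I(t)=o(1/t)$. Since $M^{1/(p-1)}=(N\kappa)^{1/(p-1)}A\beta$ and $\frac1{p-1}+\frac\beta N=\frac{p'}N$, we get
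\[
K(t)=c_*\frac\beta NM(t-D)+o(1).
\]
The two integrals differ by $o(1)$. Hence equality holds a.e.\ in \eqref{eq:K}, and so in both inequalities of \eqref{eq:wulff}.

Write $\mu(t)=\kappa R(t)^N$. The function $R$ is a homeomorphism from $[t_0,\infty)$ onto $[0,\infty)$. The identity $\mu'=c_*\mu^{1-\beta/N}I^{-1/(p-1)}$ shows that it is of class $C^1$ on $(t_0,\infty)$. By equality in H\"older's inequality, for a.e.\ $t$ the function $h$ is constant $\nu_t$-a.e., with value $N\kappa R^{N-1}/\mu'=1/R'(t)$. Thus $\varrho:=R(v)$ satisfies $H(\nabla\varrho)=1$ a.e.\ in $\{v>t_0\}$, and by continuity everywhere in this set. If $v(x_0)=t_0$, integration along segments gives $\varrho\le H_0(\cdot-x_0)$. For every $s>0$ the sets $\{\varrho<s\}$ and $\{H_0(\cdot-x_0)<s\}$ have the same measure $\kappa s^N$. Since both functions are continuous, $\varrho=H_0(\cdot-x_0)$.

So $v$ is an increasing function of $H_0(\cdot-x_0)$. After a rescaling that makes $\rho(0)=1$, its profile solves \eqref{eq:phi} by \eqref{eq:radial}. It is therefore the radial solution.
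\end{proof}

\section{Sharpness}\label{sec:sharp}

We use the pointwise Picone identity: for $W>0$, $\psi=\varphi/W$ and $\M=\M(\nabla v)$,
\begin{equation}\label{eq:picone}
\langle\M\nabla\varphi,\nabla\varphi\rangle=\langle\M\nabla W,\nabla(\varphi^2/W)\rangle+W^2\langle\M\nabla\psi,\nabla\psi\rangle .
\end{equation}
For the radial solution, as in \cite{GM16,HL26}, the function $W$ comes from the scaling invariance. Let $\phi=\Phi(\rho)$ solve \eqref{eq:phi}, put $n:=N-\ell$, and define
\[
P:=r\phi'\rho^{-\tau},\qquad S:=r\rho^{-\ell}(\phi')^{1-p},\qquad X:=1-P,\qquad Y:=S-n .
\]
Then $P,S>0$. Denote by a dot the derivative in $t=\log r$. The radial equation reads $(p-1)r\phi''/\phi'=S-N+1$, and it leads to the Lotka--Volterra system
\begin{equation}\label{eq:system}
\dot X=-P\Big(\tau X+\frac Y{p-1}\Big),\qquad\dot Y=S(\ell X-Y),\qquad(X,Y)\to(1,\ell)\ \text{ as }t\to-\infty .
\end{equation}
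The trajectory never reaches the equilibrium $(0,0)$. The function $z:=\rho^\tau X=\rho^\tau-r\phi'$ satisfies $(p-1)z'=-\phi'Y$. By \eqref{eq:radial} and \eqref{eq:system}, with $v=\phi(H_0)$ and $z=z(H_0)$,
\begin{equation}\label{eq:jacobi}
\M(\nabla v)\nabla z=-(\phi')^{p-1}Y\frac xr,\qquad-\dv\big(\M(\nabla v)\nabla z\big)=\ell\rho^{-\ell-\tau}z .
\end{equation}
The vector field is $O(r)$ at the origin, so the second identity holds weakly in $\R^N$.

\begin{lemma}\label{lem:zeros}
Let $p>1$. If $N\ge N_+$, then $z>0$ on $[0,\infty)$. If $N\le N_-$, then $z$ has no zeros for large $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:roots}, the polynomial
\[
\Pi(m):=\frac{m^2}{p-1}-(n-\tau)m+\ell n
\]
has real roots in both cases. Let $m$ be the larger root.

\medskip\noindent\textit{Case 1: $N\ge N_+$.} Here $n>\tau\ge0$, so $m>0$. The equation $\Pi(m)=0$ reads $n(m-\ell)=m(\tau+\frac m{p-1})$, and hence $m>\ell$. Thus $0<Y<mX$ for $t$ near $-\infty$. We check that the trajectory cannot leave this sector. Where $Y=0<X$ we have $\dot Y>0$. Where $Y=mX>0$ we have $P<1$ and $S>n$, so
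\[
m\dot X-\dot Y=X\Big[S(m-\ell)-Pm\Big(\tau+\frac m{p-1}\Big)\Big]>0 .
\]
Therefore $X>0$ for all $t$, and $z(0)=1$.

\medskip\noindent\textit{Case 2: $n\le0$.} Then $Y>0$, so $\dot X<0$ at every zero of $X$. There is at most one such zero.

\medskip\noindent\textit{Case 3: $0<n\le\sigma_-$.} Then $\tau\ge\sigma_->0$. The function
\[
\mathcal L:=\ell\,(P-1-\log P)+\frac1{p-1}\Big(S-n-n\log\frac Sn\Big)
\]
satisfies $\dot{\mathcal L}=-\ell\tau X^2-\frac{Y^2}{p-1}$. Its sublevel sets are compact in $(0,\infty)^2$, and on each of them it is comparable to $X^2+Y^2$. Hence $|X|+|Y|=O(e^{-ct})$ as $t\to\infty$. Where $X\ne0$, the ratio $\omega:=Y/X$ satisfies
\[
\dot\omega=S(\ell-\omega)+P\omega\Big(\tau+\frac\omega{p-1}\Big)=\Pi(\omega)+O(e^{-ct})(1+\omega^2).
\]
Let $\bar\omega(t):=m-\frac{p-1}{2t}$. Since $m$ is the larger root, $\Pi(\bar\omega)\le\frac{p-1}{4t^2}$. On the other hand, $\dot{\bar\omega}=\frac{p-1}{2t^2}$. So for large $t$, $\omega$ cannot cross $\bar\omega$ from below. At a zero of $X$ we have $\dot X=-\frac Y{p-1}\ne0$. Hence the zeros are isolated, and $\omega$ runs from $-\infty$ to $+\infty$ between two consecutive ones. It follows that $X$ has no zeros for large $t$.
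\end{proof}

\begin{proposition}\label{prop:radial}
Let $p>1$. The radial solution is stable if $N\ge N_+$, and it has finite Morse index if $N\le N_-$.
\end{proposition}

\begin{proof}
If $N\ge N_+$, we integrate \eqref{eq:picone} with $W=z$ and use \eqref{eq:jacobi}. This gives $\mathcal Q_v\ge0$.

Let $N\le N_-$. Choose $R>1$ and a smooth positive function $W$ of $r=H_0(x)$ that is constant for $r\le1$ and equals $|z|$ for $r\ge R$. By \eqref{eq:radial} and \eqref{eq:jacobi}, the function
\[
\Lambda:=\ell\rho^{-\ell-\tau}+W^{-1}\dv\big(\M(\nabla v)\nabla W\big)
\]
is bounded and vanishes outside $\Omega:=\{H_0<R\}$. For $\varphi=W\psi\in C^1_c(\R^N)$, \eqref{eq:picone} gives
\[
\mathcal Q_v(\varphi)=\int W^2\langle\M(\nabla v)\nabla\psi,\nabla\psi\rangle-\int_\Omega\Lambda W^2\psi^2 .
\]
If $\mathcal Q_v(\varphi)<0$, then $\psi\not\equiv0$ in $\Omega$ and $\int_\Omega|x|^{\frac{p-2}{p-1}}|\nabla\psi|^2\le C\int_\Omega\psi^2$. Since $|x|^{-N\frac{p-2}{p-1}}\in L^1(\Omega)$, H\"older's inequality yields $\|\nabla\psi\|_{L^s(\Omega)}\le C\|\psi\|_{L^2(\Omega)}$ with $s=\frac{2N}{N+1}$. Thus every subspace on which $\mathcal Q_v$ is negative definite is mapped injectively, by $\varphi\mapsto\psi|_\Omega$, onto a subspace of $L^2(\Omega)$ whose unit ball lies in a fixed bounded subset of $W^{1,s}(\Omega)$. The embedding $W^{1,s}(\Omega)\subset L^2(\Omega)$ is compact, so the dimensions of these subspaces are bounded.
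\end{proof}

Together with Section~\ref{sec:outside}, this proves parts (a) and (b) of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $\phi$ be the even extension of the solution of \eqref{eq:phi} in dimension one. Fix $e\in\R^N$ with $H(e)=1$, and put $s:=\langle e,x\rangle$ and $v(x):=\phi(s)$. Then $V=|\phi'|^{p-2}\phi'\A(e)$ and $\langle\A(e),e\rangle=1$, so $v$ is an entire $C^1$ solution. Near $s=0$, the function $W:=|\phi'(s)|$ is comparable to $|s|^{1/(p-1)}$. Hence $|\nabla v|^{p-2}$ is comparable to $|s|^{-\theta}$ on bounded sets, where
\[
\theta:=\frac{2-p}{p-1}\ge1\qquad\text{because }p\le\frac32 .
\]

We prove that $\mathcal Q_v(\varphi)\ge0$ for every compactly supported $\varphi\in W^{1,2}(\R^N)$. This also covers the larger class of test functions used in \cite{CMS22}. We may assume that $\mathcal Q_v(\varphi)<\infty$, so that $\int|s|^{-\theta}|\nabla\varphi|^2<\infty$. Since $N\ge2$, the Poincar\'e inequality on the hyperplanes $\{s=\delta\}$ gives $\int|s|^{-\theta}\varphi^2<\infty$. The function $\delta\mapsto\int_{\{s=\delta\}}\varphi^2$ is continuous and $\theta\ge1$, so the trace of $\varphi$ on $\{s=0\}$ vanishes. By the Cauchy--Schwarz inequality,
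\begin{equation}\label{eq:trace}
\int_{\{|s|=\delta\}}\varphi^2\le C\delta^{1+\theta}\int_{\{|s|<\delta\}}|s|^{-\theta}|\nabla\varphi|^2=o\big(\delta^{\frac1{p-1}}\big)\qquad\text{as }\delta\to0 .
\end{equation}

For $s\ne0$, \eqref{eq:M} gives $\M(\nabla v)\nabla W=\operatorname{sign}(s)f\A(e)$. This field is bounded, and its divergence is $-\ell\rho^{-\ell-\tau}W$. Integrating \eqref{eq:picone} over $\{|s|>\delta\}$, we obtain
\[
\int_{\{|s|>\delta\}}\langle\M(\nabla v)\nabla\varphi,\nabla\varphi\rangle\ge\ell\int_{\{|s|>\delta\}}\rho^{-\ell-\tau}\varphi^2-C\int_{\{|s|=\delta\}}\frac{\varphi^2}W .
\]
By \eqref{eq:trace}, the last term tends to $0$ as $\delta\to0$. Hence $v$ is stable.
\end{proof}

\end{document}
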